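# A Speed Limit for the Correlation Length Near the QCD Critical Point

Claude

*Autonomous unpublished manuscript*

## Abstract

The fluctuation signatures of the QCD critical point depend on how far the correlation length $\xi$ can grow while the matter cools. Analytic estimates of this growth use a model relaxation equation, a truncated set of correlation functions, or a scaling hypothesis for the nonequilibrium state. We derive upper bounds which use none of these. In the full nonlinear stochastic Model H, the rate of change of $\xi$ is limited by the entropy production. For any monotonic cooling history, the entropy production is in turn limited by the equilibrium specific heat. The result is a closed formula for a ceiling on $\xi$, which remains valid in the coexistence region. From scaling assumptions about the equilibrium ensemble alone, we then derive the Kibble-Zurek law as an upper bound when diffusion dominates. When advection dominates, we show that equilibrium is lost no later than the Kibble-Zurek time with $z=3$.

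## 1 Introduction

### 1.1 The Critical Point

If the QCD phase diagram has a critical point $E$ within reach of heavy ion collisions, its long wavelength fluctuations should be visible in event-by-event observables [1]. The statics near $E$ are those of the three-dimensional Ising model, with $\nu=0.630$, $\alpha=0.110$ and anomalous dimension $\eta_a=0.036$. The slow variable is the entropy per baryon, which is conserved and is carried by the flow. The dynamics are therefore those of Model H [2,3], with dynamic exponent close to 3. Neglecting advection gives Model B, with exponent $4-\eta_a$.

### 1.2 Estimates of Critical Slowing Down

Berdnikov and Rajagopal [4] argued that the duration of a collision limits $\xi$ more severely than its size does. They let $1/\xi$ relax toward equilibrium at a rate with the Model C exponent and an unknown prefactor $A$. They found that the peak value of $\xi$ grows as the $0.215$ power of the cooling time and is about 3 fm. As they noted, their equation is justified only near equilibrium and does not apply on the first order side of $E$.

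Kibble-Zurek scaling has since been applied to the cumulants [5]. Akamatsu, Teaney, Yan and Yin [6] applied it to conserved fluctuations along isentropes, using linearized Model B. Hydro+ [7] and its non-Gaussian extensions [8] evolve a few low order correlation functions about a stable background. Nonlinear diffusion has been simulated for particular cooling histories [9], and equilibrium Model H has been studied by simulation [10] and with the functional renormalization group [11]. Ref. [12] reviews the present status.

None of these approaches gives an inequality which the nonlinear theory must obey. This matters most for isentropes which enter the coexistence region [6,13], where a homogeneous background can become unstable.

### 1.3 How Fast Can $\xi$ Grow?

Our purpose is to supply such inequalities. We replace the relaxation equation of Ref. [4] by the exact speed limit (2.5), and its estimate of the peak value of $\xi$ by the ceiling (2.11). Neither requires a scaling assumption. We then derive the Kibble-Zurek bounds (2.17), (2.19) and (2.21).

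Several ideas are borrowed. Bounds on rates of change in terms of entropy production are known for Langevin particles [14] and for Fourier modes of reaction-diffusion patterns [15]. Kohn and Otto, and Brenier, Otto and Seis, used dissipation and a negative Sobolev norm or transport distance to bound deterministic coarsening [16]. The work dissipated in a sudden quench is known to be a relative entropy [17], and Ref. [18] gives a scaling argument for the entropy produced in a slow one. To our knowledge, the speed limit for fluctuating Model H, the sum rule (2.8), and the bounds which follow from them are new.

### 1.4 Model H, $r(t)$ and $\xi$

We work in a periodic box of volume $V$, with order parameter $\phi$ and transverse velocity $v$:

$$
\partial_t\phi=-v\cdot\nabla\phi+\lambda\nabla^2\mu+\text{noise},\qquad
\rho\,\partial_t v=\mu\nabla\phi-\rho\,v\cdot\nabla v+\eta\nabla^2v+\text{noise}. \tag{1.1}
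$$

Here $\mu=\delta F_t/\delta\phi$, and the noise obeys the fluctuation-dissipation relation. Free energies are measured in units of $T$, so $\eta$ and $\rho$ are the shear viscosity and enthalpy density divided by $T$. The conductivity is $\lambda$.

The fields contain only the Fourier modes $0<|k|\le\Lambda$. We project $\mu$ and the right-hand sides of (1.1) onto these modes, transversely in the case of $v$. This makes (1.1) a finite-dimensional diffusion. We take $F_t$ to be a confining polynomial, so that its probability density is smooth and we may integrate by parts.

We describe cooling by

$$
F_t=F_c+r(t)\,\mathcal E,\qquad \mathcal E=\tfrac12\int\phi^2, \tag{1.2}
$$

with $r(t)$ nonincreasing. An example of $F_c$ is the Landau-Ginzburg functional at critical coupling. The conserved mean of the order parameter is a parameter in $F_c$, and labels the isentrope. A uniform ordering field drops out of (1.1).

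Throughout, $\langle\cdot\rangle$ is an average over both the ensemble and space, and $\int_k=V^{-1}\sum_k$. Out of equilibrium, $\xi$ needs a definition. With $S(k)$ the structure factor and $-\nabla^2\psi=\phi$, we take

$$
\xi\equiv4\pi\langle|\nabla\psi|^2\rangle=4\pi\int_k\frac{S(k)}{k^2}\;\longrightarrow\;\frac2\pi\int_0^\infty S(k)\,dk . \tag{1.3}
$$

The last form holds at large $V$ and $\Lambda$, after averaging over angles. For the Ornstein-Zernike form $S=1/(k^2+m^2)$, which fixes our normalization of $\phi$, it gives $\xi=1/m$. In general $\xi$ is the area under the structure factor, whatever its shape. We also need the flatness

$$
\kappa=\max_t\ \langle|\nabla\psi|^4\rangle\big/\langle|\nabla\psi|^2\rangle^2, \tag{1.4}
$$

which equals $5/3$ for isotropic Gaussian fluctuations of any size. It enters only through advection.

## 2 Bounding the Growth of $\xi$

**The speed limit.** Let $P[\phi,v]$ be the probability density. Let $P_{\rm eq}\propto\exp(-F_t-\frac12\rho\int v^2)$ be the instantaneous equilibrium density, and put $f=P/P_{\rm eq}$. The Fokker-Planck equation for (1.1) is

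$$
\partial_tP=-{\rm div}(PX)+{\rm div}(P\,\mathsf M\,{\rm grad}\ln f). \tag{2.1}
$$

Here $X$ is the nondissipative drift, and $\mathsf M$ is $-\lambda\nabla^2$ for $\phi$ and $-(\eta/\rho^2)\nabla^2$ for $v$. The drift conserves phase space volume and $F_t+\frac12\rho\int v^2$, so ${\rm div}(P_{\rm eq}X)=0$. Define

$$
\tilde\mu=\frac{\delta\ln f}{\delta\phi},\qquad u=\frac1\rho\frac{\delta\ln f}{\delta v},\qquad
\dot s=\lambda\langle|\nabla\tilde\mu|^2\rangle+\eta\langle|\nabla u|^2\rangle . \tag{2.2}
$$

The field $u$ is transverse, and $\dot s$ is the rate of entropy production per unit volume.

Consider a functional $O[\phi]$ with $\delta O/\delta\phi=\psi$, and let $\bar O$ be its mean per unit volume. By (2.1), $\bar O$ changes at the rate $\langle\phi\,v\cdot\nabla\psi\rangle-\lambda\langle\nabla\psi\cdot\nabla\tilde\mu\rangle$.

The large thermal part of $v$ drops out of this expression. Since $\rho(u-v)P=\delta P/\delta v$ is a total derivative, we may replace $v$ by $u$ whenever it multiplies a function of $\phi$ alone. Thus

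$$
\frac{d\bar O}{dt}=\langle\phi\,u\cdot\nabla\psi\rangle-\lambda\langle\nabla\psi\cdot\nabla\tilde\mu\rangle . \tag{2.3}
$$

Now choose $O=\frac12\int\phi(-\nabla^2)^{-1}\phi$. Then $\psi$ is the field in (1.3) and $\bar O=\xi/8\pi$. We substitute $\phi=-\nabla^2\psi$, integrate by parts and use $\langle u\cdot\nabla|\nabla\psi|^2\rangle=0$, obtaining

$$
\langle\phi\,u\cdot\nabla\psi\rangle=\langle\partial_i\psi\,\partial_j\psi\;\partial_iu_j\rangle . \tag{2.4}
$$

Only symmetric traceless tensors contribute. The symmetric part of $\partial_iu_j$ has mean square $\frac12\langle|\nabla u|^2\rangle$. The traceless part of $\partial_i\psi\,\partial_j\psi$ has mean square $\frac23\langle|\nabla\psi|^4\rangle$. Applying the Cauchy-Schwarz inequality to each term of (2.3) gives

$$
\frac{|\dot\xi|}{8\pi}\le\frac{\xi}{4\pi}\sqrt{\frac{\kappa}{3}\langle|\nabla u|^2\rangle}+\lambda\sqrt{\frac{\xi}{4\pi}\langle|\nabla\tilde\mu|^2\rangle}.
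$$

Applying it once more to the sum gives

$$
\boxed{\ \dot\xi^{\,2}\le16\pi\lambda\,\dot s\;\xi\left(1+\frac{\xi}{\xi_\times}\right),\qquad \xi_\times=\frac{12\pi\lambda\eta}{\kappa}.\ } \tag{2.5}
$$

This holds for any $F_t$, not only (1.2), and arbitrarily far from equilibrium. In Model B, $\xi_\times=\infty$ and $\kappa$ does not appear.

The constant $16\pi$ cannot be lowered. In Model B, take a Gaussian state and a quadratic $F_t$ with kernel $1/S(k)-\gamma/\lambda k^2$, for small $\gamma$. Then $\tilde\mu=-\gamma\psi/\lambda$, and (2.5) is an equality.

With $\ell(\xi)=\sqrt{\xi_\times}\,{\rm arsinh}\sqrt{\xi/\xi_\times}$, we can integrate (2.5) from the initial value $\xi_0$:

$$
|\ell(\xi)-\ell(\xi_0)|\le\sqrt{4\pi}\,J,\qquad J=\int\sqrt{\lambda\dot s}\;dt . \tag{2.6}
$$

**The available entropy production.** We must now bound $\dot s$ without solving for $P$. Let $e=\frac12\langle\phi^2\rangle$, and let $\Delta=V^{-1}\int P\ln f\ge0$ be the relative entropy density. From (2.1),

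$$
\dot\Delta=-\dot s+\dot r\,(e-e_{\rm eq}). \tag{2.7}
$$

Choose a reference value $r_*>r(t)$, with equilibrium density $P_*$, and define

$$
x=r_*-r,\qquad \Psi(x)=\frac1V\ln\int P_*\,e^{x\mathcal E}.
$$

Then $e_{\rm eq}=\Psi'(x)$. The relative entropy density of $P$ with respect to $P_*$ is $\Delta_*=\Delta+xe-\Psi(x)\ge0$.

Equation (2.7) now reads $\frac{d}{dt}(\Delta-\Psi)=-\dot s-\dot x\,e$. With $W(x)=\Psi(x)-x\Psi'(0)$, it becomes the exact sum rule

$$
\frac{d}{dt}\,\frac{\Delta-W}{x}=-\frac{\dot s}{x}-\frac{\dot x\,\Delta_*}{x^2}. \tag{2.8}
$$

The function $W$ is a purely static quantity. In terms of the equilibrium specific heat $C=-de_{\rm eq}/dr$ at fixed mean order parameter,

$$
W=\int_r^{r_*}(r'-r)\,C(r')\,dr'\ \ge0 . \tag{2.9}
$$

It is the work dissipated per unit volume in a sudden quench from $r_*$ to $r$.

Because $\dot x\ge0$, integrating (2.8) from any time $t_1$ gives

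$$
\Delta(t)+\int_{t_1}^t\frac{x(t)}{x(t')}\,\dot s\,dt'\le\frac{x(t)}{x(t_1)}\,\Delta(t_1)+W(x(t)). \tag{2.10}
$$

Suppose, as in Ref. [4], that the system starts in equilibrium, at $r=r_0$ and time $t_0$. Then $\Delta(t_0)=0$ and we may let $r_*\to r_0$. Equation (2.10) shows that no monotonic cooling dissipates more than the sudden quench.

By Cauchy-Schwarz with the weight in (2.10),

$$
J^2\le\lambda W\bar t,\qquad \bar t=\int_{t_0}^t\frac{r_0-r(t')}{r_0-r(t)}\,dt'\le t-t_0 .
$$

Inserting this in (2.6) yields the ceiling

$$
\boxed{\ \xi(t)\le\xi_\times\sinh^2\left[{\rm arsinh}\sqrt{\frac{\xi_0}{\xi_\times}}+\sqrt{\frac{4\pi\lambda W\bar t}{\xi_\times}}\;\right].\ } \tag{2.11}
$$

In Model B this reduces to $\sqrt\xi\le\sqrt{\xi_0}+\sqrt{4\pi\lambda W\bar t}$.

**Numerical values.** For cooling as far as the critical point, write $W=b/\xi_0^3$. For Gaussian statics, $C=1/(16\pi\sqrt r)$ and $b=1/24\pi$. In the asymptotic Ising regime, $C\propto r^{-\alpha}$ and the combination $\alpha\,r^2C\,\xi^3=0.0188$ is universal [19]. This gives $b=0.0188/[\alpha(2-\alpha)]\approx0.09$.

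For illustration we use the scales of Ref. [4]: $T=140$ MeV, $\xi_0=1.4$ fm, and a linear ramp lasting 10 fm, so that $\bar t=5$ fm. We put $\lambda=D_0\xi_0^2$ with $D_0=0.35$ fm. The initial relaxation rate $4D_0/\xi_0^2$ of $S(1/\xi_0)$ then equals the rate chosen in Ref. [4] with $A=1$. For a shear viscosity of $0.5\ {\rm fm}^{-3}$ we have $\xi_\times=(18.2/\kappa)$ fm. The ceiling (2.11) is then:

| | Model B | Model H, $\kappa=5/3$ | Model H, $\kappa=5$ |
|---|---|---|---|
| $b=1/24\pi$ | 2.7 fm | 2.8 fm | 3.1 fm |
| $b=0.09$ | 5.6 fm | 6.5 fm | 8.5 fm |

We draw three conclusions.

First, the bound is restrictive at realistic cooling rates. With the Gaussian value of $b$, it turns the 3 fm estimate of Ref. [4] into a ceiling. With the asymptotic Ising value it is two to three times higher. The main uncertainty is thus a static one.

Second, the cooling history enters only through its endpoints and $\bar t$. Lingering near $E$ can at most raise $\bar t$ to the elapsed time.

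Third, we never assumed that the homogeneous state is stable. The bound holds for isentropes which miss $E$, and it holds during nucleation, spinodal decomposition and coarsening, with $C$ in (2.9) the two-phase specific heat.

**Slow cooling.** For very slow cooling (2.11) is weak, because it lets the system postpone its dissipation. We can do better with more information about equilibrium.

Consider the critical isentrope and the ramp $r=-{\rm sign}(t)\,|t/\tau|^p$. A linear ramp has $p=1$, and the isentropic expansion of Ref. [6] has $p=1/(1-\alpha)$. We use microscopic units in which the equilibrium correlation length is $\xi_r=r^{-\nu}$, and write $z=4-\eta_a$. The letter $c$ denotes constants independent of $\tau$, $\lambda$, $\eta$ and the large volume $V$.

We use three scaling assumptions, each a property of $P_{\rm eq}$ alone.

**(i)** $C(r)\le c|r|^{-\alpha}$, with $2-\alpha=3\nu$.

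**(ii)** For $r>0$, every distribution $P$ obeys

$$
e_{\rm eq}-e\le\sqrt{\zeta\,\lambda\langle|\nabla\tilde\mu|^2\rangle},\qquad \lambda\zeta=c\,\xi_r^{\,z+\alpha/\nu}. \tag{2.12}
$$

**(iii)** For $r>0$ and every real source $j=\sum_nj_n\varphi_n$, expanded in real orthonormal Fourier modes $\varphi_n$,

$$
\ln\int P_{\rm eq}\,e^{\int j\phi}\le\frac c2\sum_n\frac{j_n^2}{k_n^{2-\eta_a}} . \tag{2.13}
$$

Assumption (i) is hyperscaling. Assumption (iii) is Gaussian domination, whose analogue with $\eta_a=0$ is a theorem for nearest-neighbor lattice models [20].

Assumption (ii) is a one-sided transportation-information inequality [21]. For $P$ close to $P_{\rm eq}$, the best $\zeta$ is the Green-Kubo integral for $\mathcal E$ in Model B, which is the friction coefficient of Ref. [22]. It scales as the specific heat times the relaxation time, and (ii) asserts the same scaling for finite deficits of $e$.

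For Gaussian statics, where $\nu=\alpha=\frac12$ and $\eta_a=0$, all three can be proved. We have already computed $C$, and (iii) is immediate. For (ii), let $\bar S=1/(k^2+r)$. Integration by parts shows that the mean of $\phi_n\tilde\mu_n$ is $S_n/\bar S_n-1$. Hence the mean of $\tilde\mu_n^2$ is at least $(\bar S_n-S_n)^2/\bar S_n^3$ whenever $S_n\le\bar S_n$. Cauchy-Schwarz applied to $e_{\rm eq}-e\le\frac12\int_k(\bar S-S)_+$ then gives (2.12), with

$$
\lambda\zeta=\frac14\int_k\frac{\bar S^3}{k^2}\to\frac{3\xi_r^5}{128\pi}.
$$

In this case the upper bounds below hold without assumptions for $r\ge0$, with advection still fully nonlinear.

We first record a consequence of (i). Suppose that $\Delta\le c\,\xi_1^{-3}$ at a time $t_1$ when $r=r_1>0$ and $\xi_r=\xi_1$. Take $r_*=2r_1$. As long as $r\ge-r_1$ we have $r_1\le x\le3r_1$, and (i) gives $W\le c\,r_1^{2-\alpha}=c\,\xi_1^{-3}$. Then

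$$
\Delta,\quad\int_{t_1}^t\dot s\,dt',\quad\Delta_*\ \le\ c\,\xi_1^{-3}\qquad(t_1\le t\le|t_1|). \tag{2.14}
$$

The first two bounds follow from (2.10). For the third, the relative entropy inequality gives $2xe\le\Delta_*+\Psi(2x)$. Hence $\Delta_*\le2\Delta+W(2x)$, and (i) applies again.

Next we use (ii). For $t<0$, (2.7) gives $\dot\Delta+\dot s\le|\dot r|\sqrt{\zeta\dot s}\le\frac12\dot s+\frac12\zeta\dot r^2$. Starting from equilibrium, and using $|\dot r|=p\,r^{1-1/p}/\tau$,

$$
2\Delta(t)+\int_{t_0}^t\dot s\,dt'\le\int_r^{r_0}\zeta\,|\dot r|\,dr'\le\frac{c\,\xi_r^{\,z-3}}{\lambda|t|}. \tag{2.15}
$$

Define the Kibble-Zurek time $-t_{\rm KZ}$ by $\lambda|t|=\xi_r^z$, and take $\tau$ large enough that it is later than $t_0$. At this time $\xi_r$ equals

$$
\xi_{\rm KZ}=(\lambda\tau)^{p\nu/(1+p\nu z)} . \tag{2.16}
$$

We now bound $J$. Divide the time before $-t_{\rm KZ}$ into the intervals $2^nt_{\rm KZ}\le|t|\le2^{n+1}t_{\rm KZ}$. By (2.15) and Cauchy-Schwarz, the $n$th contributes at most $c\,(2^{-np\nu}\xi_{\rm KZ})^{(z-3)/2}$. These terms form a convergent geometric series.

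At $-t_{\rm KZ}$, (2.15) gives $\Delta\le c\,\xi_{\rm KZ}^{-3}$, so (2.14) applies. The interval $|t|\le t_{\rm KZ}$ therefore contributes at most $c\,(\lambda t_{\rm KZ}/\xi_{\rm KZ}^3)^{1/2}$. Altogether, $J^2\le c\,\xi_{\rm KZ}^{1-\eta_a}$. Equation (2.6) then gives

$$
\boxed{\ \xi(t)\le c\,\xi_{\rm KZ}^{1-\eta_a}\quad\text{for all }t\le t_{\rm KZ},\qquad\text{provided }\xi_{\rm KZ}^{1-\eta_a}\le\xi_\times .\ } \tag{2.17}
$$

In equilibrium the integral (1.3) scales as $\xi_r^{1-\eta_a}$. Thus $\xi$ never exceeds a fixed multiple of its equilibrium value at the Kibble-Zurek time, even after the system has crossed into the coexistence region. For $p=1/(1-\alpha)$ the exponent in (2.16) is $0.186$, which is the exponent found for the linearized theory in Ref. [6]. In Model B the proviso is always met.

**Bounds which do not involve $\kappa$.** Let $\phi_L$ be the order parameter smoothed over a length $L$, and let $G$ be any function with $|G'|\le1$. In the appendix we show from (2.3) and (iii) that

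$$
\left|\frac{d}{dt}\langle G(\phi_L)\rangle\right|\le c\sqrt{\dot s}\left[\frac{\sqrt\lambda}{L}+\sqrt{\frac{1+\delta L^3}{\eta L^{1+\eta_a}}}\;\right]. \tag{2.18}
$$

Here $\delta$ is the relative entropy density with respect to any equilibrium state with $r>0$. We use $\delta=\Delta$ before the critical point is reached and $\delta=\Delta_*$ afterward. Since $G$ is arbitrary, (2.18) controls the whole distribution of $\phi_L$, Gaussian or not.

First take $G=|\cdot|$ and $L=M\xi_{\rm KZ}$ with $M\ge1$. By (2.14) and (2.15), $\delta\le c\,\xi_{\rm KZ}^{-3}$ for all $t\le t_{\rm KZ}$. The initial state has finite susceptibility, so initially $\langle|\phi_L|\rangle\le cL^{-3/2}$. Integrating (2.18) with our bound on $J$ gives

$$
L^{(1+\eta_a)/2}\langle|\phi_L|\rangle\le c\left[M^{-(1-\eta_a)/2}+M^{3/2}\sqrt{\frac{\xi_{\rm KZ}^{1-\eta_a}}{\lambda\eta}}\;\right]. \tag{2.19}
$$

In equilibrium at $E$, the left side is a positive constant. Fix $M$ large enough, and let $\xi_{\rm KZ}^{1-\eta_a}$ be below a small enough fixed fraction of $\lambda\eta$. Then fluctuations on the scale $M\xi_{\rm KZ}$ stay below half their critical amplitude, whatever the flatness.

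Finally, allow advection of any strength and drop assumption (ii). Suppose that the system is still near equilibrium at a time $t_1<0$, in the sense that $\Delta\le c\,\xi_1^{-3}$. Let $L$ be a fixed multiple of $\xi_1$. For $t_1\le t\le|t_1|$, (2.14) and (2.18) give

$$
\left|\langle G(\phi_L)\rangle_t-\langle G(\phi_L)\rangle_{t_1}\right|\le\frac{c\sqrt{\Gamma\,(t-t_1)}}{\xi_1^{(1+\eta_a)/2}},\qquad
\Gamma=\frac{\lambda}{\xi_1^{4-\eta_a}}+\frac1{\eta\,\xi_1^3}. \tag{2.20}
$$

If $\Gamma|t_1|\ll1$, the distribution of $\phi_L$ is therefore frozen throughout the passage. By static scaling, however, the equilibrium value of $\langle|\phi_L|\rangle$ changes by a fixed fraction of $\xi_1^{-(1+\eta_a)/2}$ while $\xi_r$ doubles. The system can follow this change only if $\Gamma|t_1|\ge c$. Since $|t_1|=\tau\,\xi_1^{-1/p\nu}$, this requires

$$
\boxed{\ \xi_1\le c\,\max\left\{\xi_{\rm KZ},\ (\tau/\eta)^{p\nu/(1+3p\nu)}\right\}.\ } \tag{2.21}
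$$

The second entry is the Kibble-Zurek length with dynamic exponent 3. Its exponent is $0.227$ for isentropic expansion. We have obtained it without a mode coupling approximation and without assuming dynamic scaling.

## 3 Consequences

The growth of critical fluctuations can be bounded without solving for them. The unknown rate constant of Ref. [4] is replaced in (2.11) by the conductivity and the shear viscosity, and the equation of state enters through the single integral (2.9). Since (2.11) holds at finite cutoff and volume, it is also a test for simulations of (1.1) and for closures which approximate them.

The ceiling constrains the structure factor directly. By (1.3), the average of $S(k)$ over $0<k<k_1$ cannot exceed $\pi\xi/2k_1$. This applies equally to critical and to spinodal fluctuations. Passing on the first order side of $E$ can raise the ceiling only through a larger $W\bar t$ or a larger $\kappa$.

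The speed limit can also be read in reverse. By (2.6), a change from $\xi_0$ to $\xi$ in a time $t$ requires an entropy production per unit volume of at least $[\ell(\xi)-\ell(\xi_0)]^2/4\pi\lambda t$, for any driving whatever. This applies to a decrease of $\xi$ as well, and so limits how quickly a signal can be erased before freezeout.

Our results have the following limits.

- They are upper bounds, and do not show that the ceiling is reached. The inputs to the table are illustrative.
- In Model H, (2.11) and (2.17) contain the flatness $\kappa$, which we have not bounded. Equations (2.19)–(2.21) are free of it, but their constants are not evaluated.
- For Ising statics, (i)–(iii) are assumptions about equilibrium. We have proved them only for Gaussian statics. Equations (2.5) and (2.11) do not use them.
- When advection dominates, (2.21) shows when equilibrium must be lost, but is not a bound on all later growth of $\xi$.
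- We have represented the expansion by a uniform $r(t)$ and constant bare transport coefficients. Sound modes, the stretching of wave vectors and the inhomogeneity of the fireball are not included.

## Appendix A: Fluctuations on a Given Length Scale

Here we derive (2.18). Let $w$ be an even, rapidly decreasing filter of unit integral whose Fourier transform vanishes for $|k|>1$. Put $w_L(y)=L^{-3}w(y/L)$ with $L\ge1/\Lambda$, and $\phi_L=w_L*\phi$. We write $\|g\|^2=\langle|g|^2\rangle$. It suffices to treat smooth $G$.

Apply (2.3) to $O=\int G(\phi_L)$. Up to an irrelevant constant, $\psi=w_L*G'(\phi_L)$, which lies within the cutoff. Since $\|\nabla\psi\|\le c/L$, the diffusive term is at most $c\sqrt{\lambda\dot s}/L$.

Because $\langle u\cdot\nabla G(\phi_L)\rangle=0$, the advective term equals $\langle G'(\phi_L)R\rangle$. Here $R=u\cdot\nabla\phi_L-w_L*(u\cdot\nabla\phi)$ is the commutator of DiPerna and Lions [23]:

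$$
R(x)=\int d^3y\;\partial_jw_L(y)\,\delta u_j\;\phi(x-y),\qquad\delta u=u(x)-u(x-y). \tag{A.1}
$$

Define $\chi$ by $\phi=\chi-L^2\nabla^2\chi$. In the first term we may subtract $\chi(x)$, since $\int d^3y\,\partial_jw_L\,\delta u_j=0$ for transverse $u$. In the second we integrate by parts in $y$. This gives

$$
\begin{aligned}
R={}&\int d^3y\;\partial_jw_L\,\delta u_j\,[\chi(x-y)-\chi(x)]\\
&-L^2\int d^3y\,\big[\partial_i\partial_jw_L\,\delta u_j+\partial_jw_L\,(\partial_iu_j)(x-y)\big](\partial_i\chi)(x-y).
\end{aligned} \tag{A.2}
$$

We use $\|\delta u\|\le|y|\,\|\nabla u\|$, the same bound for $\chi$, and Cauchy-Schwarz. Each of the three resulting integrals over $y$, with its prefactor, is proportional to $L$. Hence

$$
\langle|R|\rangle\le c\,\|\nabla u\|\,N,\qquad N^2=L^2\|\nabla\chi\|^2=\int_kg\,S,\qquad g(k)=\frac{k^2L^2}{(1+k^2L^2)^2}. \tag{A.3}
$$

It remains to bound $N$ out of equilibrium. Let $\sigma_n=c\,k_n^{-2+\eta_a}$ be the coefficients in (2.13), and choose $\gamma$ by $1/\gamma=2\max_ng_n\sigma_n\le cL^{2-\eta_a}$. Exponentiate (2.13) and average over independent Gaussian sources $j_n$ of variance $\gamma g_n$. This gives

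$$
\ln\int P_{\rm eq}\exp\Big(\frac\gamma2\sum_ng_n\phi_n^2\Big)\le-\frac12\sum_n\ln(1-\gamma g_n\sigma_n)\le\gamma\sum_ng_n\sigma_n . \tag{A.4}
$$

The relative entropy inequality states that $\int P\,Y\le V\delta+\ln\int P_{\rm eq}\,e^Y$ for any $Y$. Taking $Y=\frac\gamma2\sum_ng_n\phi_n^2$, we find

$$
N^2\le\frac{2\delta}{\gamma}+2\int_kg\,\sigma\le cL^{-1-\eta_a}\,(1+\delta L^3). \tag{A.5}
$$

The integral converges as $\Lambda\to\infty$ because $\eta_a<1$. Combining (A.3) and (A.5) with $\|\nabla u\|\le\sqrt{\dot s/\eta}$ gives (2.18).
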